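\documentclass[oneside,a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\dd{\textnormal{d}}
\def\ee{\mathbf{e}}
\def\ind{\mathbf{1}}

\title[Sharp large deviations for every $\Lambda$-coalescent]{Sharp large deviations for the absorption time and the number of blocks of every $\Lambda$-coalescent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the probability that a $\Lambda$-coalescent started with $n$ blocks still has at least $k$ blocks at time $t$. For $k=2$ this is the tail of the absorption time. We define an explicit quantity $I$ and prove that minus the logarithm of this probability lies between $I$ and $I+C\sqrt{1+I}\log(2+I)$, where $C$ is an absolute constant. The estimate holds for every measure $\Lambda$, all $2\leq k\leq n\leq\infty$ and all $t$. It determines every moment of the absorption time up to absolute constants. For regularly varying coalescents that come down from infinity, such as the Beta$(a,b)$-coalescents with $a<1$, we deduce a large deviation principle for the number of blocks at small times, and we also find the first order asymptotics of its lower deviations. The proofs rest on an exact representation of the block counting process by a decreasing process in a random environment.
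\end{abstract}

\maketitle

\section{Introduction}

Let $\Lambda$ be a finite non-zero measure on $[0,1]$. In the $\Lambda$-coalescent of Pitman \cite{pitman} and Sagitov \cite{sagitov}, the blocks of a partition merge according to the following rule: when $j$ blocks are present, each group of $i\in\{2,\ldots,j\}$ of them becomes a single block at rate
\begin{align}
\lambda_{j,i}:=\int_{[0,1]} r^{i-2}(1-r)^{j-i}\Lambda(\dd r).
\end{align}
The choice $\Lambda=\delta_0$ gives the Kingman coalescent, and $\Lambda(\dd r)=r^{a-1}(1-r)^{b-1}\dd r$ gives the Beta$(a,b)$-coalescent. These processes describe the genealogy of populations in which one individual can have very many children; see the survey \cite{survey}.

We write $N^n_t$ for the number of blocks at time $t$ when there are $n$ blocks initially. Under the usual coupling by restriction, $N^n_t$ increases to $N_t=N^\infty_t$ as $n\to\infty$. For $2\leq k\leq n$ we set $T_n^k:=\inf\{t\geq0; N^n_t<k\}$ and $T^k_\infty:=\lim_n T_n^k$, so that
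\[
\{T_n^k>t\}=\{N_t^n\geq k\}.
\]
The \textit{absorption time} $\tau_n:=T_n^2$ is the age of the most recent common ancestor of the sample.

The typical behavior of these quantities is well understood. Laws of large numbers and central limit theorems for $\tau_n$ are proved in \cite{gim,kw}. Schweinsberg \cite{schweinsberg} characterized the coalescents that \textit{come down from infinity}, meaning that $N_t<\infty$ for all $t>0$. For those, Berestycki, Berestycki and Limic \cite{bbl} found a deterministic speed $v$ such that $N_t/v(t)\to1$ as $t\to0$ (see \cite{bbs} for the Beta case). Limic and Talarczyk \cite{lt} described the fluctuations around $v$ under a regularity assumption on $\Lambda$.

Large deviations are known in two special situations. For the Kingman coalescent, $T^k_\infty$ is a sum of independent exponential variables, and Depperschmidt, Pfaffelhuber and Scheuringer \cite{dps} used this to prove a large deviation principle for $N_t/v(t)$; see \cite{sf} for other pure death processes. For the Beta$(a,b)$-coalescent with $a>1$, which stays infinite, V\'echambre \cite{vechambre} recently proved a large deviation principle for $T_n^k/\log n$ with $k$ fixed, by means of an identity between the rates of different Beta-coalescents. For general $\Lambda$ there are polynomial bounds on the deviations of $N_t/v(t)$ in \cite{bbl}, and exponential inequalities for a related martingale in \cite{luw}. We are not aware of a large deviation principle for $N_t$ for any coalescent with multiple mergers that comes down from infinity.

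In this paper we determine the exponential order of $\P(T_n^k>t)$ for all $\Lambda$, $n$, $k$ and $t$ at once. Since a general $\Lambda$ has no scaling property, the answer takes the form of a non-asymptotic estimate, from which limit theorems follow by calculus. The model for such a statement is the estimate of Jain and Pruitt \cite{jp} for the lower tail of an arbitrary subordinator.

An atom of $\Lambda$ at $1$ only multiplies $\P(T_n^k>t)$ by $e^{-\Lambda(\{1\})t}$, so we assume throughout that $\Lambda(\{1\})=0$. We denote by $\lambda_j:=\sum_{i=2}^j\binom ji\lambda_{j,i}$ the total merger rate with $j$ blocks, which increases with $j$. We set $\kappa:=\Lambda(\{0\})/2$ and
\begin{align}
\gamma(x):=\kappa x(x-1)+\int_{(0,1)}\big((1-r)^x-1+xr\big)r^{-2}\Lambda(\dd r),\qquad x\geq0.
\end{align}
For an integer $j$, $\gamma(j)=\sum_{i}(i-1)\binom ji\lambda_{j,i}$ is the mean rate at which blocks are lost. We let $\nu$ be the image of the measure $r^{-2}\Lambda(\dd r)$ on $(0,1)$ under $r\mapsto z=-\log(1-r)$. The symbols $\ee,\ee',\ee_j$ stand for independent exponential variables with parameter $1$.

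\section{Main results}

\subsection{Large deviations of the absorption time and of the hitting times}\label{secmain}

We first define the rate function. For $x>0$ and $u\geq0$ let
\begin{align}
V(x,u):=\frac{u\gamma(x)-x\gamma(u)}{x-u},\label{defV}
\end{align}
extended by continuity to $u=x$. By Lemma \ref{lemV}, $V(j,\cdot)$ is an increasing bijection from $[0,j-1)$ to $[0,\lambda_j)$. We call $u_j(\cdot)$ its inverse. For $2\leq k\leq n\leq\infty$, with $k$ finite, we set
\begin{align}
F_n^k(\theta):=-\sum_{j=k}^n\log\Big(1-\frac{u_j(\theta)}{j-1}\Big),\qquad
I_n^k(t):=\sup_{0\leq\theta<\lambda_k}\big\{\theta t-F_n^k(\theta)\big\}.\label{defI}
\end{align}
Finally, let $\omega(x):=\sqrt{1+x}\,\log(2+x)$. Our main result is the following.

\begin{theo}\label{thmmain}
There is an absolute constant $C$ such that, for every $\Lambda$, all $2\leq k\leq n\leq\infty$ and all $t\geq0$,
\begin{align}
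I_n^k(t)\ \leq\ -\log\P(T_n^k>t)\ \leq\ I_n^k(t)+C\,\omega\big(I_n^k(t)\big).\label{main}
\end{align}
\end{theo}

In particular, $-\log\P(T_n^k>t)\sim I_n^k(t)$ along any sequence of parameters $(\Lambda,n,k,t)$ for which the probability tends to $0$, however slowly. Moderate deviations are therefore included. We do not claim that the order of the error term is optimal.

For the Kingman coalescent, $V(x,u)=xu/2$ and $F_n^k$ is exactly the log-Laplace transform of $T_n^k$. In general it is not, but Theorem \ref{thmmain} says that it can be used as if it were. One consequence is a formula for all the moments, and in particular for the order of $\E[\tau_n]$.

\begin{cor}\label{cormoments}
For $p\geq1$ let $t_p:=\inf_{0<\theta<\lambda_k}(p+F_n^k(\theta))/\theta\in(0,\infty]$. There is an absolute constant $c>0$ such that, for every $\Lambda$, $k$, $n$ and $p$,
\[
c\,t_p\leq\E\big[(T_n^k)^p\big]^{1/p}\leq 2t_p .
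\]
\end{cor}

\begin{remark}
Let $k$ be fixed. If $\int r^{-1}\Lambda(\dd r)<\infty$, then $V(j,u)$ increases to $\Phi(u):=\int(1-e^{-uz})\nu(\dd z)$ as $j\to\infty$, so $F_n^k(\theta)/\log n\to\Phi^{-1}(\theta)$. Theorem \ref{thmmain} and Lemma \ref{lemlegendre} give, for $x\geq0$,
\[
-\frac{\log\P(T_n^k>x\log n)}{\log n}\underset{n\to\infty}{\longrightarrow}\sup_{0\leq\theta<\lambda_k}\{\theta x-\Phi^{-1}(\theta)\}.
\]
For the Beta$(a,b)$-coalescent with $a>1$, $\Phi$ is the function $L_{a,b}$ of \cite{vechambre}. We thus recover the upper tail part of the large deviation principle of that paper, including the cut-off of its slope at $\lambda_k$.
\end{remark}

\subsection{Large deviation principle for coming down from infinity}\label{seccdi}

In this subsection we assume that
\begin{align}
\gamma\text{ is regularly varying at infinity with index }\alpha\in(1,2].\label{RV}
\end{align}
This holds with $\alpha=2-a$ for the Beta$(a,b)$-coalescent with $a\in(0,1)$, and with $\alpha=2$ whenever $\Lambda(\{0\})>0$. The coalescent then comes down from infinity at the speed $v$ defined by $\int_{v(t)}^\infty\dd x/\gamma(x)=t$, see \cite{bbl,lt}.

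The function $h(p):=(p-p^\alpha)/(1-p)$ is an increasing bijection from $[0,1)$ to $[0,\alpha-1)$. We show in Section \ref{secproofldp} that, for $x>1$, there is a unique $\rho\in(0,1)$ such that
\begin{align}
x^{\alpha-1}=\frac{\alpha-1}{\alpha}\,h(\rho)^{1/\alpha-1}\int_0^\rho\frac{h(p)^{-1/\alpha}}{1-p}\dd p .\label{defrho}
\end{align}
With this $\rho$ we set
\begin{align}
\mathcal J_\alpha(x):=-x\log(1-\rho)-x^\alpha h(\rho),\qquad x>1.\label{defJ}
\end{align}
We also set $\mathcal J_\alpha:=0$ on $[0,1]$ and $\mathcal J_\alpha:=\infty$ on $(-\infty,0)$.

\begin{theo}\label{thmldp}
Assume \eqref{RV}. Then for every $x>1$,
\begin{align}
\frac1{v(t)}\log\P\big(N_t\geq xv(t)\big)\underset{t\to0}{\longrightarrow}-\mathcal J_\alpha(x)<0.\label{uppertail}
\end{align}
If $\Lambda$ is not a multiple of $\delta_0$, then $N_t/v(t)$ satisfies, as $t\to0$, a large deviation principle with speed $v(t)$ and good rate function $\mathcal J_\alpha$.
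\end{theo}

When $\alpha=2$, \eqref{defrho} reads $x=\operatorname{artanh}(\sqrt\rho)/\sqrt\rho$, and for $\Lambda=\delta_0$ the limit \eqref{uppertail} is the one found in \cite{dps}. For the Kingman coalescent the lower deviations are also exponentially rare. With multiple mergers they are produced by a few large events, which is why $\mathcal J_\alpha$ vanishes on $[0,1]$. The next result gives their first order.

\begin{theo}\label{thmlower}
Assume \eqref{RV}. Then for every $x\in(0,1)$,
\begin{align}
\frac1t\,\P\big(N_t\leq xv(t)\big)\underset{t\to0}{\longrightarrow}\int_{(1-x,1)}\Big(1-\frac{x^{1-\alpha}-1}{(1-r)^{1-\alpha}-1}\Big)r^{-2}\Lambda(\dd r).\label{lowertail}
\end{align}
\end{theo}

For the Beta-coalescent this limit is positive for all $x\in(0,1)$. We do not treat lower deviations without \eqref{RV}.

\subsection{A representation of the block counting process}\label{secrep}

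For $x>0$ we define a measure $\nu_x$ on $(0,\infty)$ by shortening each jump of $\nu$ by an exponential length:
\begin{align}
\int f(s)\nu_x(\dd s):=\int\E\big[f(z-\ee/x)\ind_{\ee<xz}\big]\nu(\dd z).\label{defnux}
\end{align}
By Lemma \ref{lemV}, $V(x,\cdot)$ is the Laplace exponent of a subordinator $S^x$ with drift $\kappa x$ and L\'evy measure $\nu_x$. This is so for every $\Lambda$, even when $\nu$ is not the L\'evy measure of a subordinator.

Fix $2\leq k\leq n<\infty$. An \textit{environment} is a vector $\xi=(\xi_k,\ldots,\xi_n)$ of positive numbers. Set $y_{k-1}:=0$ and $y_j:=\xi_k+\cdots+\xi_j$. We give the label $j(y):=j$ to the points $y\in(y_{j-1},y_j]$ and the label $j(y):=k$ to the points $y\leq0$. Under $\P^\xi$, let $X$ be the non-increasing process that starts at $y_n$ and, as long as its label is $j$, has the increments of $-S^j$. It is built by concatenating finitely many independent subordinators, each run up to and including the first change of label.

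\begin{prop}\label{proprep}
Let the $\xi_j$ be independent, $\xi_j$ being exponential with parameter $j-1$, and let $\sigma:=\inf\{t\geq0;X_t\leq0\}$. Then, after averaging over $\xi$, the process $(j(X_t))_{t<\sigma}$ has the law of $(N_t^n)_{t<T_n^k}$. In particular,
\begin{align}
\P(T_n^k>t)=\E\big[\P^\xi(X_t>0)\big].\label{rep}
\end{align}
\end{prop}

\begin{remark}[Origin of the method]
When $\int r^{-1}\Lambda(\dd r)<\infty$, it is classical that the singletons can be counted by running a subordinator with L\'evy measure $\nu$ through an exponential sample \cite{pitman,gim}. In \cite{ksw,kw}, $\log N^n$ is approximated by adding a drift to that subordinator. The shortening in \eqref{defnux} turns these approximations into an identity, valid for all $\Lambda$. The proof also shows that
\[
\binom{N^n_t-1}{m}\exp\Big(\int_0^tV(N^n_s,m)\dd s\Big)
\]
is a martingale for every integer $m\geq1$. This is a counterpart, for arbitrary $\Lambda$, of the explicit integral functionals that are constructed in \cite{vechambre} for the Beta-coalescent and that were our starting point.
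\end{remark}

To prove Theorem \ref{thmmain} we tilt $X$ exponentially, with parameter $u_j(\theta)$ on the interval with label $j$. Jumps that cross several intervals create an error, which we call the \textit{defect}. It has a sign, and this gives the first inequality in \eqref{main} at once. Most of the work consists in bounding the accumulated defect uniformly in $\Lambda$ and in the environment.

\subsection{Organization of the paper}
Section \ref{secproofrep} contains the proofs of Proposition \ref{proprep} and of the first inequality in \eqref{main}. Section \ref{secproofmain} completes the proofs of the results of Section \ref{secmain}, and Section \ref{secproofcdi} is devoted to those of Section \ref{seccdi}. The properties of $V$ and two elementary lemmas are collected in the appendix.

\section{Representation of the block counting process}\label{secproofrep}

\subsection{Subordination of a death process: Proof of Proposition \ref{proprep}}

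\begin{proof}[Proof of Proposition \ref{proprep}]
We argue by induction on the changes of label. Suppose that $X$ has just entered $(y_{j-1},y_j]$ and that, given the past of the label process, the lengths $X-y_{j-1},\xi_{j-1},\ldots,\xi_k$ are independent and exponential with parameters $j-1,j-2,\ldots,k-1$. This is true at time $0$ with $j=n$. These lengths are then the first holding times of a process $\mathcal D$ that counts the survivors among $j-1$ individuals, each dying at rate $1$.

Up to and including its next change, the label is $1+\mathcal D(S^j_\cdot)$, where a value smaller than $k$ means that $X\leq0$. By Bochner subordination, $1+\mathcal D(S^j_\cdot)$ is a Markov chain that jumps from $j$ to $m<j$ at rate
\begin{align}
\kappa j(j-1)\ind_{m=j-1}+\int\P(\mathcal D(s)=m-1)\nu_j(\dd s).\label{raterep}
\end{align}
In a population of $j$ individuals, the first death occurs at time $\ee/j$ and is followed by a copy of $\mathcal D$. By \eqref{defnux}, the integral in \eqref{raterep} is therefore the $\nu(\dd z)$-integral of the probability that exactly $m-1$ out of $j$ individuals survive up to time $z$. It equals
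\[
\int_{(0,1)}\binom j{m-1}(1-r)^{m-1}r^{j-m+1}\,r^{-2}\Lambda(\dd r).
\]
Hence \eqref{raterep} is $\binom j{m-1}\lambda_{j,j-m+1}$, which is the rate at which $N^n$ jumps from $j$ to $m$.

Given the path of $S^j$, the value of $S^j$ at the change of label is a stopping time for $\mathcal D$. The strong Markov property of $\mathcal D$ at that time restores the induction hypothesis.
\end{proof}

\subsection{An exponential martingale}\label{secmart}

Fix $n<\infty$, an environment $\xi$ and $\theta\in(0,\lambda_k)$. We write $u_j=u_j(\theta)$, $u(y):=u_{j(y)}$ and $w:=u_k$. Since $V$ increases in both variables, the function $u(\cdot)$ is non-increasing and $0<u(\cdot)\leq w<k-1$. For $y\leq y_n$ and $s>0$ we set
\[
G(y):=\int_0^yu(y')\dd y',\qquad D=D(y,s):=G(y)-G(y-s),\qquad Y_t:=G(X_t).
\]
In formulas that involve a point $y$, we abbreviate $j=j(y)$ and $u=u(y)$. We have
\begin{align}
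us\leq D\leq u(y-s)\,s\leq ws,\label{boundD}
\end{align}
so the defect
\[
\delta(y):=\int(e^{-us}-e^{-D})\nu_j(\dd s)
\]
is non-negative, and it is at most $V(n,w)$. Since $V(j,u)=\theta$,
\begin{align}
\kappa ju+\int(1-e^{-D})\nu_j(\dd s)=\theta+\delta(y).\label{generator}
\end{align}
The process $Y$ has finite variation, drift $-\kappa ju$, and jumps $-D$ with intensity $\nu_j(\dd s)$. We write $\int_0^tf(X)$ for $\int_0^tf(X_{t'})\dd t'$. By \eqref{generator},
\begin{align}
Z_t:=\exp\Big(Y_t-Y_0+\theta t+\int_0^t\delta(X)\Big)\label{defZ}
\end{align}
is the stochastic exponential of the compensated sum of the jumps $e^{-D}-1$. It is bounded on bounded time intervals, so it is a $\P^\xi$-martingale.

As $\delta\geq0$, we get $\P^\xi(X_t>0)\leq\E^\xi[e^{Y_t}]\leq e^{Y_0-\theta t}$. Moreover $Y_0=\sum_ju_j\xi_j$, so in the random environment of Proposition \ref{proprep},
\begin{align}
\E[e^{Y_0}]=e^{F_n^k(\theta)}.\label{laplaceenv}
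\end{align}
Combining this with \eqref{rep} and optimizing over $\theta$, we obtain, for $n<\infty$,
\begin{align}
\P(T_n^k>t)\leq e^{-I_n^k(t)}.\label{chernoff}
\end{align}

\section{Large deviations of the hitting times}\label{secproofmain}

We keep the notation of Section \ref{secmart} and fix $t\geq0$. In this section, $C$ denotes absolute constants whose value may change from line to line.

\subsection{Control of the defect}

Let $\Q:=Z_t\cdot\P^\xi$. By Girsanov's theorem for jump processes, under $\Q$ and up to time $t$, the process $X$ keeps its drift and has jump intensity $e^{-D}\nu_j(\dd s)$. Let $\chi(x):=1-(1+x)e^{-x}$, an increasing function on $[0,\infty)$, and set
\begin{align*}
\tilde d(y)&:=\kappa ju+\int De^{-D}\nu_j(\dd s), &
\ell(y)&:=\int\chi(D)\nu_j(\dd s),\\
\underline d(y)&:=\kappa ju+\int(D\wedge1)e^{-D}\nu_j(\dd s), &
\delta^*(y)&:=\int\Big(\int_{us}^D(1+x)e^{-x}\dd x\Big)\nu_j(\dd s).
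\end{align*}
These functions are bounded. Here $\tilde d$ is the mean speed of $Y$ under $\Q$, $\underline d$ is a truncated speed, and $\ell$ is the rate at which the relative entropy of $\Q$ grows. If $D$ were equal to $us$, the speed would be
\[
d_j:=u_j\,\partial_uV(j,u_j)=\kappa ju_j+\int u_jse^{-u_js}\nu_j(\dd s)\in(0,\theta].
\]
From \eqref{generator} and the definitions we get
\begin{align}
\ell+\tilde d=\theta+\delta,\qquad \delta\leq\delta^*,\qquad|\tilde d(y)-d_{j(y)}|\leq\delta^*(y).\label{relations}
\end{align}
The following lemma is the key estimate. It shows that the accumulated defect is negligible compared with the entropy.

\begin{lemma}\label{lemdefect}
Let $H:=\E_\Q\int_0^t\ell(X)$. Then $\E_\Q\int_0^t\delta^*(X)\leq C\omega(H)$.
\end{lemma}

\begin{proof}
Let $R:=\nu((1/w,\infty))$. Since $w<k$, Lemma \ref{lemV} gives
\[
\theta=V(k,w)\geq V(w,w)\geq\int\chi(wz)\nu(\dd z).
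\]
We have $\chi(1)>1/4$, and $D\leq ws\leq wz$ when $s=z-\ee/j$. Therefore
\begin{align}
\nu_j(\{s;D>1\})\leq R\leq4\theta,\qquad\ell\leq\theta.\label{apriori}
\end{align}
We write $\delta^*=\delta^-+\delta^+$, where $\delta^-$ is the contribution of $s\leq1/w$ and $\delta^+$ that of $s>1/w$.

\textit{Step 1: short jumps.} If $s\leq1/w$ then $D\leq1$. As $(1+x)e^{-x}\leq1$, \eqref{boundD} shows that the inner integral in $\delta^*$ is at most
\[
D-us\leq\frac ew\big(u(y-s)-u(y)\big)e^{-D}.
\]
The process $u(X)$ is non-decreasing with values in $(0,w]$, so its jumps add up to at most $w$. The compensation formula under $\Q$ yields
\begin{align}
\E_\Q\int_0^t\delta^-(X)\leq e.\label{step1}
\end{align}

\textit{Step 2: long jumps, weighted by the speed.} By \eqref{boundD},
\[
\delta^+(y)\leq\int_{s>1/w}\int_{u(y)}^{u(y-s)}s(1+qs)e^{-qs}\dd q\,\nu_j(\dd s).
\]
For $q\in(u_n,w)$, let $y(q)$ be the largest point at which $u(\cdot)>q$, and let $g(q):=G(y(q))$. If $u(y)<q<u(y-s)$, then $y-s\leq y(q)<y$ and $u(\cdot)\leq q$ on $(y(q),y]$. Thus $|G(y)-g(q)|\leq qs$, and
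\[
(1+qs)e^{-qs}\leq4e^{-3qs/4}\leq4e^{-qs/2}e^{-|G(y)-g(q)|/4}.
\]
Since $q<j$ we have $\E[e^{q\ee/(2j)}]\leq2$, so by \eqref{defnux},
\[
\int_{s>1/w}se^{-qs/2}\nu_j(\dd s)\leq\psi(q):=2\int_{z>1/w}ze^{-qz/2}\nu(\dd z).
\]
The function $\psi$ does not depend on $y$, and $\int_0^\infty\psi(q)\dd q=4R\leq16\theta$. We have shown that
\begin{align}
\delta^+(y)\leq4\int_{u_n}^w\psi(q)e^{-|G(y)-g(q)|/4}\dd q.\label{deltaplus}
\end{align}
Now fix $g\in\R$ and let $\Gamma(x):=\int_{-\infty}^xe^{-|x'-g|/4}\dd x'\in[0,8]$. The process $\Gamma(Y)$ is non-increasing, and $\Gamma(x)-\Gamma(x-D)\geq e^{-1/4}(D\wedge1)e^{-|x-g|/4}$. Taking into account the drift and the jumps of $Y$, we get
\[
\E_\Q\int_0^t\underline d(X)e^{-|G(X)-g|/4}\leq8e^{1/4}.
\]
Together with \eqref{deltaplus}, this gives
\begin{align}
\E_\Q\int_0^t\delta^+(X)\,\underline d(X)\leq C\theta.\label{step2}
\end{align}

\textit{Step 3: points where the speed is small.} Let $\epsilon\in(0,1/100]$ and $L:=\log(1/\epsilon)$, and suppose that $\underline d(y)\leq\epsilon\theta$. We use $De^{-D}\leq L(e^{-D}+\epsilon)$ on $\{D>1\}$, together with \eqref{apriori}, and get
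\[
\tilde d(y)\leq L\big(\underline d(y)+\epsilon R\big)\leq5L\epsilon\theta\leq\theta/2.
\]
The identity in \eqref{relations} now gives $\ell(y)\geq\theta/2$. Since $\ell\leq\theta$, the same identity gives $\delta(y)\leq\tilde d(y)$. Splitting the inner integral in $\delta^*$ at $x=L$, we obtain
\[
\delta^*(y)\leq(1+L)\delta(y)+(2+L)\epsilon R\leq CL^2\epsilon\theta\leq CL^2\epsilon\,\ell(y).
\]

\textit{Conclusion.} By Step 3, $\delta^+\leq\delta^+\underline d/(\epsilon\theta)+CL^2\epsilon\,\ell$ at every point. By \eqref{step1} and \eqref{step2},
\[
\E_\Q\int_0^t\delta^*(X)\leq C/\epsilon+C\epsilon\log^2(1/\epsilon)H.
\]
The choice $1/\epsilon=200\,\omega(H)$ proves the lemma.
\end{proof}

\subsection{Lower bound in a fixed environment}

Define $B:(-\infty,Y_0]\to(0,\theta]$ by $B(G(y)):=d_{j(y)}$. By Lemma \ref{lemmonotone}, this step function is non-decreasing. Let $\bar Y$ be the piecewise linear solution of $\bar Y_{t'}=Y_0-\int_0^{t'}B(\bar Y)$, and set
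\begin{align}
J:=\theta t-Y_0+\bar Y_t\geq0.\label{defcost}
\end{align}
Both $\bar Y$ and $J$ are functions of the environment alone.

\begin{lemma}\label{lemquenched}
There is an absolute constant $C_1$ such that, if $K\geq C_1\omega(J)$ and $K<\bar Y_t<2K$, then
\[
\P^\xi(X_t>0)\geq\tfrac12e^{Y_0-\theta t-3K}.
\]
\end{lemma}

\begin{proof}
We have $Y=Y_0-\int_0^\cdot\tilde d(X)+M$, where $M$ is a $\Q$-martingale on $[0,t]$. Since $D^2e^{-D}\leq2\chi(D)$, we have $\E_\Q[M_t^2]\leq2H$. Moreover
\[
(Y-\bar Y)+\int_0^\cdot\big(B(Y)-B(\bar Y)\big)=M-\int_0^\cdot\big(\tilde d(X)-d_{j(X)}\big).
\]
As $B$ is non-decreasing, Lemma \ref{lemcontraction} applies. Together with Doob's inequality, \eqref{relations} and Lemma \ref{lemdefect}, it shows that $\Delta:=|Y_t-\bar Y_t|+\int_0^t\delta(X)$ satisfies
\[
\E_\Q[\Delta]\leq4\sqrt{2H}+3\,\E_\Q\int_0^t\delta^*(X)\leq C\omega(H).
\]
On the other hand, the identity in \eqref{relations} gives
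\[
H=\theta t-Y_0+\E_\Q\Big[Y_t+\int_0^t\delta(X)\Big]\leq J+\E_\Q[\Delta]\leq J+C\omega(H).
\]
Since $H$ is finite and $\omega(x)=o(x)$ at infinity, we get $H\leq2J+C$. Hence $\E_\Q[\Delta]\leq C_1\omega(J)/2$ for an absolute constant $C_1$, and then $\Q(\Delta\leq K)\geq1/2$. On the event $\{\Delta\leq K\}$ we have $Y_t>0$ and $\log Z_t\leq3K-Y_0+\theta t$. The lemma follows from $\P^\xi(X_t>0)=\E_\Q[Z_t^{-1}\ind_{Y_t>0}]$.
\end{proof}

\subsection{Proof of Theorem \ref{thmmain} and Corollary \ref{cormoments}}

It remains to choose $\theta$ so that Lemma \ref{lemquenched} applies to sufficiently many environments.

\begin{proof}[Proof of Theorem \ref{thmmain}]
Let first $n<\infty$. In view of \eqref{chernoff}, we only need to prove the second inequality. We write $I=I_n^k(t)$ and $F=F_n^k(\theta)$, and set
\[
K:=C_2\,\omega(I),\qquad m:=I+2K.
\]
Since $\omega(2x)\leq3\omega(x)$, we have $\omega(2m)\leq9\omega(I)+27\omega(K)$. Therefore every large enough absolute constant $C_2$ ensures that
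\begin{align}
K\geq1,\qquad K\geq C_1\omega(2m).\label{choiceK}
\end{align}
We will fix $C_2$ in Step 3. The constants in Steps 1 and 2 do not depend on it.

Let $W:=Y_0-F$. By \eqref{laplaceenv}, $\hat\P:=e^W\cdot\P$ is a probability measure on environments. Under $\hat\P$ the $\xi_j$ are independent and exponential with parameters $j-1-u_j$. We may thus write
\[
u_j\xi_j=c_j\ee_j,\qquad\text{where}\quad c_j:=\frac{u_j}{j-1-u_j},\qquad F=\sum_{j=k}^n\log(1+c_j).
\]

\textit{Step 1: choice of $\theta$.} The path $\bar Y$ successively has the slopes $-d_n\leq\cdots\leq-d_k$. It is convex, hence equal to the maximum of its linear pieces:
\begin{align}
\bar Y_t=\max_{k\leq i\leq n}\Big\{\sum_{j=k}^nc_j\ee_j\Big(1\wedge\frac{d_i}{d_j}\Big)-d_it\Big\}.\label{formulaY}
\end{align}
For fixed $(\ee_j)$ this is continuous in $\theta$. As $\theta\to0$ we have $\bar Y_t\leq\sum_jc_j\ee_j\to0$. As $\theta\to\lambda_k$ we have $c_k\to\infty$, so $\bar Y_t\geq c_k\ee_k-\theta t\to\infty$. Let $\phi:=(\bar Y_t\vee K)\wedge2K$. By the intermediate value theorem, we can fix $\theta\in(0,\lambda_k)$ such that $\hat\E[\phi]=3K/2$.

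\textit{Step 2: the probability $p:=\hat\P(K<\bar Y_t<2K)$ is not too small.} We use the Poincar\'e inequality for the exponential law \cite{bl}: a Lipschitz function $f$ of $(\ee_j)$ satisfies $\operatorname{Var}f\leq4\E|\nabla f|^2$. By \eqref{formulaY}, $\phi$ is $c_j$-Lipschitz in $\ee_j$, and its gradient vanishes almost everywhere outside $\{K<\bar Y_t<2K\}$. Hence
\begin{align}
(1-p)K^2/4\leq\operatorname{Var}\phi\leq4p\sum_jc_j^2.\label{poincare}
\end{align}
Let us bound the last sum. Our choice of $\theta$ implies $\hat\P(\bar Y_t<2K)\geq1/2$. On this event, \eqref{defcost} gives $W\leq\theta t-F+2K\leq m$. Therefore $\hat\E[e^{-W/m}]\geq e^{-2}$, that is,
\[
\sum_jf(c_j)\leq2,\qquad\text{where}\quad f(c):=\log\Big(1+\frac cm\Big)-\frac{\log(1+c)}m.
\]
We have $f(0)=0$ and, as $m\geq2$,
\[
f'(c)=\frac{(1-1/m)c}{(m+c)(1+c)}\geq\frac c{2(m+c)(1+c)}.
\]
In particular $f\geq0$, and $f'(c)\geq1/(8c)$ for $c\geq m$, so every $c_j$ is at most $e^{16}m$. On $[0,e^{16}m]$ we have $f(c)\geq c^2/(Cm^2)$. Thus $\sum_jc_j^2\leq Cm^2$, and \eqref{poincare} yields $p\geq1/(C_3m^2)$ for an absolute constant $C_3$.

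\textit{Step 3: averaging.} Let $\mathcal A:=\{K<\bar Y_t<2K,\ W\geq-m\}$. Since $\hat\E[e^{-W}]=1$, we have $\hat\P(W<-m)\leq e^{-m}$. We fix $C_2$ so large that \eqref{choiceK} holds and $e^{-m}\leq1/(2C_3m^2)$, whatever the value of $I$. Then $\hat\P(\mathcal A)\geq1/(2C_3m^2)$. On $\mathcal A$ we have
\[
J=(\theta t-F)-W+\bar Y_t\leq2m,
\]
so Lemma \ref{lemquenched} applies by \eqref{choiceK}. Using \eqref{rep} we get
\[
\P(T_n^k>t)\geq\tfrac12e^{-\theta t-3K}\E[e^{Y_0}\ind_{\mathcal A}]=\tfrac12e^{F-\theta t-3K}\hat\P(\mathcal A)\geq\frac{e^{-I-3K}}{4C_3m^2}.
\]
Since $3K+\log(4C_3m^2)\leq C\omega(I)$, this proves \eqref{main} for $n<\infty$.

\textit{Step 4: $n=\infty$.} The probabilities $\P(T_n^k>t)$ increase to $\P(T_\infty^k>t)$. The functions $\theta\mapsto\theta t-F_n^k(\theta)$, extended by $-\infty$ at $\lambda_k$, are upper semicontinuous on $[0,\lambda_k]$ and decrease in $n$. By compactness their maxima decrease to the maximum of their limit, which is $I_\infty^k(t)$. We can thus let $n\to\infty$ in \eqref{main}.
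\end{proof}

\begin{proof}[Proof of Corollary \ref{cormoments}]
Write $T=T_n^k$ and $I=I_n^k$. If $t_p=\infty$ then $I\equiv0$, so $\P(T=\infty)>0$ by \eqref{main} and the claim holds. Assume $t_p<\infty$. The function $I$ is convex and continuous, $I(0)=0$, and $I(t)>p$ if and only if $t>t_p$. Hence $I(t_p)=p$ and $I(xt_p)\geq xp$ for $x\geq1$. By \eqref{main},
\[
t_p^p\,e^{-p-C\omega(p)}\leq\E[T^p]\leq t_p^p\Big(1+\int_1^\infty px^{p-1}e^{-px}\dd x\Big)\leq2t_p^p.
\]
The result follows because $\omega(p)/p$ is bounded on $[1,\infty)$.
\end{proof}

\section{Large deviation principle for coming down from infinity}\label{secproofcdi}

We assume \eqref{RV}, and constants may now depend on $\Lambda$. By Karamata's theorem \cite{bgt}, $\int_x^\infty\dd q/\gamma(q)\sim x/((\alpha-1)\gamma(x))$ as $x\to\infty$. Hence $v$ is regularly varying at $0$ with index $-1/(\alpha-1)$, and
\begin{align}
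\frac{t\gamma(v(t))}{v(t)}\underset{t\to0}{\longrightarrow}\frac1{\alpha-1}.\label{karamata}
\end{align}

\subsection{Effect of large mergers: Proof of Theorem \ref{thmlower}}

We need a quantitative law of large numbers, which we prove by the martingale method of \cite{bbl}. Let $v_n$ solve $v_n'=-\gamma(v_n)$ with $v_n(0)=n$, let $v_\infty:=v$, and set
\[
\Delta_n(t):=\sup_{0<s\leq t}\big|\log(N^n_s/v_n(s))\big|.
\]

\begin{lemma}\label{lemlln}
Let $\epsilon\in(0,1/2)$. There is a constant $C_\epsilon$ such that $\P(\Delta_n(t)>2\epsilon)\leq C_\epsilon t$ for all $n\leq\infty$ and $t>0$. If $\Lambda$ is carried by $[0,\eta]$ with $\eta<1-e^{-\epsilon}$, then $\P(\Delta_\infty(t)>6\epsilon)=o(t)$ as $t\to0$.
\end{lemma}

\begin{proof}
Let $n<\infty$. The function $\varphi(x):=\gamma(x)/x$ is increasing, by \eqref{defV} and the positivity of $V$. Set $A:=\log(n/N^n)-\int_0^\cdot\varphi(N^n)$. Then
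\[
\log(N^n/v_n)+\int_0^\cdot\big(\varphi(N^n)-\varphi(v_n)\big)=-A,
\]
so $\Delta_n(t)\leq2\sup_{[0,t]}|A|$ by Lemma \ref{lemcontraction}.

When $i$ out of $j$ blocks merge, we call $\zeta:=(i-1)/j$ the relative jump. Since $\zeta^2\binom ji\leq\binom{j-2}{i-2}$, we have, for $q\geq0$,
\begin{align}
\sum_{i=2}^j\binom ji\lambda_{j,i}\,\zeta^2\ind_{\zeta>q}\leq\int\P\big(1+\mathrm{Bin}(j-2,r)>qj\big)\Lambda(\dd r)\leq\lambda_2.\label{secondmoment}
\end{align}
We can write $A=M+\sum(-\log(1-\zeta)-\zeta)$, where the sum runs over the mergers and $M$ is the compensated sum of the relative jumps. By \eqref{secondmoment}, $\E[M_t^2]=\E[\sum_{[0,t]}\zeta^2]\leq\lambda_2t$. If $\sum_{[0,t]}\zeta^2\leq\epsilon/2$, then every $\zeta$ is at most $1/2$, so $0\leq-\log(1-\zeta)-\zeta\leq\zeta^2$. The inequalities of Doob and Markov now give $\P(\sup_{[0,t]}|A|>\epsilon)\leq C_\epsilon t$, uniformly in $n$. This is the first claim.

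Let $\sigma_\epsilon$ be the first time at which $|A|>\epsilon$. Before time $\sigma_\epsilon\wedge t$ we have $N^n\geq e^{-2\epsilon}v_n(t)$. If $\sup_{[0,t]}|A|>3\epsilon$, then $\sigma_\epsilon\leq t$, and either the relative jump at $\sigma_\epsilon$ exceeds $q:=1-e^{-\epsilon}$, or $A$ moves by more than $\epsilon$ between $\sigma_\epsilon$ and $t$. By \eqref{secondmoment} and the strong Markov property,
\[
\P(\Delta_n(t)>6\epsilon)\leq\frac t{q^2}\sup_{j\geq2\vee e^{-2\epsilon}v_n(t)}\int\P\big(1+\mathrm{Bin}(j-2,r)>qj\big)\Lambda(\dd r)+C_\epsilon^2t^2.
\]
If $\eta<q$, the integral tends to $0$ as $j\to\infty$. Since $N^n_s\to N_s$ and $v_n(s)\to v(s)$ for all $s>0$, both claims for $n=\infty$ follow from Fatou's lemma.
\end{proof}

For $\eta\in(0,1)$, let $\Lambda_\eta$ be the restriction of $\Lambda$ to $[0,\eta]$. Its function $\gamma_\eta$ satisfies $\gamma_\eta(x)=\gamma(x)+O(x)$. So $\Lambda_\eta$ also satisfies \eqref{RV}, and its speed is equivalent to $v$. The $\Lambda$-coalescent is obtained from the $\Lambda_\eta$-coalescent by adding a Poisson process of \textit{large events}, whose sizes $z$ have the finite intensity $\ind_{1-e^{-z}>\eta}\nu(\dd z)$. At such an event, the blocks take part in a merger independently with probability $1-e^{-z}$.

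\begin{lemma}\label{lemlarge}
Fix $m\geq0$, times $0<s_1<\cdots<s_m<1$ and sizes $z_1,\ldots,z_m$. Given that the large events in $[0,t]$ are the $(ts_i,z_i)$, we have, in probability,
\begin{align}
\Big(\frac{N_t}{v(t)}\Big)^{1-\alpha}\underset{t\to0}{\longrightarrow}\int_0^1\exp\Big((\alpha-1)\sum_{i;\,s_i>s}z_i\Big)\dd s.\label{limitlarge}
\end{align}
\end{lemma}

\begin{proof}
The function $U(x):=\int_x^\infty\dd q/\gamma_\eta(q)$ is regularly varying with index $1-\alpha$, and $U(v(t))\sim t$. For the $\Lambda_\eta$-coalescent, Lemma \ref{lemlln} shows that $U(N^n_s)/(U(n)+s)\to1$ in probability as $s\to0$ and $n\to\infty$, the value $n=\infty$ being allowed. Thus, up to errors that vanish in probability, $U(N_{ts})/t$ starts at $0$ and grows with unit slope in $s$ between large events. At the $i$th large event, $N$ is multiplied by a factor that tends to $e^{-z_i}$, by the law of large numbers, so $U(N)$ is multiplied by a factor that tends to $e^{(\alpha-1)z_i}$. It follows that $U(N_t)/t$ converges to the right-hand side of \eqref{limitlarge}. Regular variation of $U$ gives the result.
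\end{proof}

\begin{proof}[Proof of Theorem \ref{thmlower}]
Choose $\epsilon\in(0,1/2)$ with $e^{-7\epsilon}>x$, and $\eta\in(0,1-e^{-\epsilon})$. Then $\eta<1-x$. We split $\{N_t\leq xv(t)\}$ according to the number of large events in $[0,t]$. The case of no large event contributes $o(t)$, by Lemma \ref{lemlln} applied to $\Lambda_\eta$. The case of at least two contributes $O(t^2)$. By Lemma \ref{lemlarge} and dominated convergence, the contribution of exactly one large event, divided by $t$, converges to
\[
\int_{(\eta,1)}\int_0^1\ind\big\{1+s\big((1-r)^{1-\alpha}-1\big)>x^{1-\alpha}\big\}\dd s\;r^{-2}\Lambda(\dd r).
\]
This is the right-hand side of \eqref{lowertail}.
\end{proof}

\subsection{Asymptotics of the rate function: Proof of Theorem \ref{thmldp}}\label{secproofldp}

\begin{lemma}\label{lemF}
For $\vartheta\in[0,\alpha-1)$ we have
\[
\frac1kF_\infty^k(\vartheta\gamma(k))\underset{k\to\infty}{\longrightarrow}\mathcal F(\vartheta):=-\int_1^\infty\log\big(1-h^{-1}(\vartheta y^{-\alpha})\big)\dd y.
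\]
Moreover, $\lambda_k/\gamma(k)\to\alpha-1$ and $\mathcal F$ is strictly convex.
\end{lemma}

\begin{proof}
By \eqref{defV} and \eqref{RV}, $V(j,pj)/\gamma(j)\to(p-p^\alpha)/(1-p)$ for all positive $p\neq1$. The left-hand side is increasing and concave in $p$. Letting $p$ tend to $1$ from both sides, we get $\lambda_j/\gamma(j)=V(j,j-1)/\gamma(j)\to\alpha-1$. We also get that $h$ is concave, so $\mathcal F$ is strictly convex.

Let $\theta=\vartheta\gamma(k)$. If $j/k\to y\geq1$, then $\theta/\gamma(j)\to\vartheta y^{-\alpha}$, and thus $u_j(\theta)/(j-1)\to h^{-1}(\vartheta y^{-\alpha})$. By concavity of $V(j,\cdot)$ we have $u_j(\theta)/(j-1)\leq\theta/\lambda_j$. For large $k$ and all $j\geq k$, this ratio stays away from $1$, and it is at most a constant times $(j/k)^{-(1+\alpha)/2}$ by Potter's bounds \cite{bgt}. The limit follows by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmldp}]
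Let $x\geq1$ and $k:=\lceil xv(t)\rceil$. By \eqref{karamata}, $t\gamma(k)/k\to x^{\alpha-1}/(\alpha-1)$. Lemmas \ref{lemF} and \ref{lemlegendre} give
\begin{align}
\frac{I_\infty^k(t)}{v(t)}\underset{t\to0}{\longrightarrow}x\sup_{0\leq\vartheta<\alpha-1}\Big\{\frac{\vartheta x^{\alpha-1}}{\alpha-1}-\mathcal F(\vartheta)\Big\}.\label{limitI}
\end{align}
To compute the supremum, set $g(\rho):=\int_0^\rho h(p)^{-1/\alpha}(1-p)^{-1}\dd p$. By Fubini's theorem,
\[
\mathcal F(h(\rho))=\int_0^\rho\Big(\Big(\frac{h(\rho)}{h(p)}\Big)^{1/\alpha}-1\Big)\frac{\dd p}{1-p}=h(\rho)^{1/\alpha}g(\rho)+\log(1-\rho).
\]
Differentiating, we get $\mathcal F'(h(\rho))=\alpha^{-1}h(\rho)^{1/\alpha-1}g(\rho)$. This is strictly increasing in $\rho$, with limits $1/(\alpha-1)$ at $0$ and $\infty$ at $1$. So for $x>1$, equation \eqref{defrho} has a unique solution $\rho$, and the supremum is attained at $\vartheta=h(\rho)>0$. Substituting, we find that the limit in \eqref{limitI} is $\mathcal J_\alpha(x)$. For $x=1$ the limit is $0$. The expression in \eqref{limitI} also shows that $\mathcal J_\alpha$ is continuous, strictly increasing and unbounded on $[1,\infty)$. In particular it is a good rate function. Theorem \ref{thmmain} now yields \eqref{uppertail}.

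These properties and \eqref{uppertail} imply the large deviation upper bound for all closed sets, and the lower bound for neighborhoods of points $x>1$. It remains to treat open sets that meet $[0,1]$. Such a set $O$ contains a point $x\in(0,1)$. Since $\Lambda$ is not a multiple of $\delta_0$, there is $z>0$ in the support of $\nu$. Choose $\eta\in(0,1-e^{-z})$, an integer $m$ with $e^{-mz}<x$, and $s\in(0,1)$ with
\[
1+s\big(e^{(\alpha-1)mz}-1\big)=x^{1-\alpha}.
\]
If all the $(s_i,z_i)$, $1\leq i\leq m$, are close to $(s,z)$, then the limit in \eqref{limitlarge} is close to $x^{1-\alpha}$. By Fatou's lemma, $\liminf_{t\to0}t^{-m}\P(N_t/v(t)\in O)>0$. Since $\log t=o(v(t))$, we obtain $v(t)^{-1}\log\P(N_t/v(t)\in O)\to0$, as required.
\end{proof}

\appendix
\section{ }

\subsection{The function $V$}

\begin{lemma}\label{lemV}
For $x,u>0$ we have
\begin{align}
V(x,u)=\kappa xu+\int(1-e^{-us})\nu_x(\dd s)=\kappa xu+\int\P\Big(\frac\ee x+\frac{\ee'}u<z\Big)\nu(\dd z).\label{formulaV}
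\end{align}
In particular, $V$ is positive, symmetric and increasing in each variable, and $V(x,\cdot)$ is concave with $V(x,0+)=0$. Moreover, $V(x,x)=\kappa x^2+\int(1-(1+xz)e^{-xz})\nu(\dd z)$, and $V(j,j-1)=\lambda_j$ for every integer $j\geq2$.
\end{lemma}

\begin{proof}
For $x\neq u$, a direct computation gives
\[
\P\Big(\frac\ee x+\frac{\ee'}u<z\Big)=\E\big[(1-e^{-u(z-\ee/x)})\ind_{\ee<xz}\big]=\frac{x(1-e^{-uz})-u(1-e^{-xz})}{x-u}.
\]
The terms linear in $r$ cancel in \eqref{defV}, and $1-r=e^{-z}$, so we get \eqref{formulaV}. The integrals are finite because $\int(1\wedge z^2)\nu(\dd z)<\infty$. For $(x,u)=(j,j-1)$, the last fraction equals $1-(1-r)^j-jr(1-r)^{j-1}$, which gives $V(j,j-1)=\lambda_j$. The other claims follow from \eqref{formulaV}.
\end{proof}

\begin{lemma}\label{lemmonotone}
For $\theta\in(0,\lambda_k)$, the sequence $d_j=u_j(\theta)\,\partial_uV(j,u_j(\theta))$, $j\geq k$, is non-decreasing.
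\end{lemma}

\begin{proof}
The level set $\{V=\theta,\ x\geq k\}$ is the graph of a smooth function $u(x)<x$. In the coordinates $(\log x,\log u)$, the chain rule shows that, along this graph,
\[
x\frac{\dd}{\dd x}\big(u\partial_uV\big)=u\partial_uV\cdot u\,\partial_u\Big(\frac{x\partial_xV}{u\partial_uV}\Big).
\]
It is therefore enough to show that, for fixed $x$, the ratio $\pi:=u\partial_uV/(u\partial_uV+x\partial_xV)$ is non-decreasing in $q:=x-u\in(0,x)$.

Let $\mu(\dd z):=2\kappa\delta_0(\dd z)+z^2e^{-xz}\nu(\dd z)$. By \eqref{formulaV}, \eqref{defnux} and the symmetry of $V$,
\[
u\partial_uV=xu\int\!\!\int_0^1p\,e^{qzp}\dd p\,\mu(\dd z),\qquad x\partial_xV=xu\int\!\!\int_0^1(1-p)e^{qzp}\dd p\,\mu(\dd z).
\]
Thus $\pi$ is the mean of $p$ under the probability measure proportional to $e^{qzp}\dd p\,\mu(\dd z)$. Under this measure,
\[
\frac{\dd\pi}{\dd q}=\operatorname{Cov}(p,zp)=\E\big[z\operatorname{Var}(p|z)\big]+\operatorname{Cov}\big(\E[p|z],z\E[p|z]\big).
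\]
Since $q>0$, both $\E[p|z]$ and $z\E[p|z]$ are non-decreasing in $z$. Hence the last covariance is non-negative, and so is $\dd\pi/\dd q$.
\end{proof}

\subsection{Two elementary lemmas}

The first lemma is a variant of \cite[Lem.~10]{bbl}.

\begin{lemma}\label{lemcontraction}
Let $f,g$ be bounded measurable functions on $[0,t]$ with $fg\geq0$. If $|f+\int_0^\cdot g|\leq c$ on $[0,t]$, then $|f|\leq2c$ on $[0,t]$.
\end{lemma}

\begin{proof}
On an interval where $\int_0^\cdot g>c$ we have $f<0$, hence $g\leq0$. The continuous function $\int_0^\cdot g$ starts at $0$, so it never exceeds $c$. By symmetry $|\int_0^\cdot g|\leq c$, and the claim follows.
\end{proof}

\begin{lemma}\label{lemlegendre}
Let $a_i\to a\in(0,\infty)$ and $0\leq t_i\to t<\infty$. Let $f_i$ be non-decreasing functions on $[0,a_i)$ that converge pointwise on $[0,a)$ to a finite function $f$. Then
\[
\sup_{0\leq\theta<a_i}\{\theta t_i-f_i(\theta)\}\underset{i\to\infty}{\longrightarrow}\sup_{0\leq\theta<a}\{\theta t-f(\theta)\}.
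\]
\end{lemma}

\begin{proof}
The lower bound is clear. For the upper bound, fix $\epsilon>0$ and round $\theta$ down to the finite set $\{0,\epsilon,2\epsilon,\ldots\}\cap[0,a)$. For large $i$, this lowers $\theta t_i-f_i(\theta)$ by at most $2\epsilon t_i$. Let $i\to\infty$ and then $\epsilon\to0$.
\end{proof}

\end{document}
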